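# Smoothness and the diagonal of a flat map of DG-rings: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaul proved that a flat map of commutative DG-rings, under finiteness conditions on $H^0$, is homologically smooth if and only if it is smooth, if and only if its diagonal is a local complete intersection. We give a short proof from textbook facts. It does not assume the corresponding theorem for ordinary rings, and it needs no theorem on lifting perfect complexes from $H^0$. Instead we lift a Koszul resolution of the diagonal from a single fibre by Nakayama's lemma.

## 1. The theorem and its earlier proof

All DG-rings are non-positive and strictly graded-commutative. As in [Sh], a map $A\to B$ is *flat* if $\operatorname{amp}(B\otimes^{\mathrm L}_AM)\le \operatorname{amp}(M)$ for every DG $A$-module $M$ with bounded cohomology. A DG-module over a DG-ring $D$ is *perfect* if it lies in the thick subcategory of $\mathsf D(D)$ generated by $D$.

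A map $R\to S$ of noetherian rings, essentially of finite type, is *smooth* if it is flat and $S\otimes_RL$ is regular for every map $R\to L$ to a field. This is the usual notion [AILN, 1.3]. It agrees with the one defined by infinitesimal lifting [EGA, 17.5.1].

Given $\varphi:A\to B$, choose a DG-ring resolution $\widetilde B\to B$ that is K-flat over $A$. Put
$$
E=\widetilde B\otimes_AB=B\otimes_A^{\mathrm L}B,\qquad R=H^0(A),\qquad S=H^0(B),\qquad T=H^0(E)=S\otimes_RS .
$$
Let $\Delta:E\to B$ be multiplication and let $\iota:B\to E$ be $b\mapsto1\otimes b$, so that $\Delta\iota=\mathrm{id}$. We regard $E$ as a $B$-algebra, and $T$ as an $S$-algebra, through $\iota$. Let $I=\ker(T\to S)$. For a prime $\mathfrak q$ of $S$, write $k(\mathfrak q)$ for its residue field and $\mathfrak p\supseteq I$ for its preimage in $T$. We write $K(D;\mathbf a)$ for the Koszul complex of $D$ on a finite sequence $\mathbf a$.

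**Theorem.** *Let $\varphi:A\to B$ be flat, with $R$ and $S$ noetherian and $R\to S$ essentially of finite type. The following are equivalent.*

1. *$B$ is perfect over $E$.*
2. *$R\to S$ is smooth.*
3. *For every $\mathfrak q$ there is a finite sequence $\mathbf a$ in $H^0(E_{\mathfrak p})$ such that the composite $B_{\mathfrak q}\xrightarrow{\iota}E_{\mathfrak p}\to K(E_{\mathfrak p};\mathbf a)$ is a quasi-isomorphism.*
4. *For every $\mathfrak q$ the local ring $F_{\mathfrak q}=T_{\mathfrak p}\otimes_Sk(\mathfrak q)$ is regular.*

The equivalence of (1), (2) and (3) is the main theorem of [Sh], with (3) in the precise form specified there [Sh, Corollary 3.7]. Condition (4) is added to organize the proof. No boundedness or finiteness is assumed for the lower cohomology of $A$ or $B$.

### Earlier work

For ordinary rings, the equivalence of smoothness with the diagonal being a local complete intersection is due to Hochschild, Kostant and Rosenberg over a perfect field, and to André in general; see [AILN, 1.3.4]. The implication (1)⇒(2) for rings is due to Rodicio [Ro], and Majadas gave another proof [Ma, Theorem 15]. Both use André–Quillen homology. Related comparisons for ring spectra are discussed in [Lu, §11.3].

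The only earlier proof of the full DG statement that I know is Shaul's. It has three layers.

* It quotes both of the above theorems for ordinary rings.
* It transfers (1) between $E$ and $T$ [Sh, Theorem 2.2]. This uses Yekutieli's theorem that a bounded-above DG-module is perfect if its reduction to $H^0$ is perfect [Ye, Theorem 5.11].
* It transfers (3) by a separate argument [Sh, Theorem 2.5]. The resulting quasi-isomorphism is linear only over $B_{\mathfrak q}$, as noted in the proof of [Sh, Theorem 2.10].

### What is new

The contribution is the proof, which replaces the two transfers by one construction. From a regular system of parameters of $F_{\mathfrak q}$ we obtain a quasi-isomorphism
$$
K(E_f;\mathbf a)\longrightarrow B_f
$$
on a Zariski neighbourhood of $\mathfrak p$. This map goes in the opposite direction to the one in (3), and it is a map of **DG $E$-algebras**. It therefore gives both (3) and the local perfectness of $B$. The converse implications each take one base change.

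The theorems of André, Rodicio and Yekutieli are not used, and neither is any result of [Sh]. The theorem for ordinary rings comes out as a special case. The one substantial classical ingredient is Serre's regularity criterion, whose short proof is included.

The individual techniques are classical. Step 1 below adapts the Cartan–Eilenberg bound on global dimension by Hochschild dimension [CE, IX.7]. Step 3 adapts the lifting of regular sequences from a fibre of a flat map, and uses the top-cohomology form of Nakayama's lemma (compare [Ye, Proposition 3.1]). Step 4 is the usual Mayer–Vietoris argument for compactness. The use of the retraction $B\to E\to B$ follows [Sh].

## 2. Preliminaries

**Notation.** A DG-module $X$ over a DG-ring $D$ is a complex of $D^0$-modules, and we localize it as such. Thus $X_f$ inverts $f\in D^0$. For a prime $\mathfrak r$ of $H^0(D)$, the module $X_{\mathfrak r}$ inverts the elements of $D^0$ whose class is not in $\mathfrak r$. Since $\Delta$ is surjective, $B_{\mathfrak p}=B_{\mathfrak q}$.

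For $a_1,\dots,a_n\in D^0$, the DG-ring $K(D;\mathbf a)$ is obtained by adjoining exterior variables $e_i$ of degree $-1$ with $de_i=a_i$. As a DG-module it is an iterated mapping cone. For classes in $H^0(D)$ one chooses lifts. The choice is immaterial, since a change of lifts by boundaries $dc_i$ is absorbed by $e_i\mapsto e_i+c_i$.

**Standard facts.** Apart from basic commutative algebra and the formalism of derived functors, we use the following.

* **(a) Right exactness.** If $H^i(X)=0$ for $i>s$ and $M$ is an $H^0(D)$-module, then $H^s(X\otimes_D^{\mathrm L}M)\cong H^s(X)\otimes_{H^0(D)}M$. To see this, take a semi-free resolution of $X$ in degrees $\le s$.
* **(b)** A DG-module is perfect if and only if it is a compact object of the derived category [Ke, §5.3].
* **(c)** The Koszul complex on a regular sequence in a ring resolves the quotient. A noetherian local ring is regular if and only if its maximal ideal is generated by a regular sequence [BH, 1.6.14, 2.2.5].

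**Lemma (Serre).** *Let $(F,\mathfrak m,k)$ be a noetherian local ring. If $k$ has finite projective dimension, then $F$ is regular.*

*Proof.* We give the standard induction on $\dim_k\mathfrak m/\mathfrak m^2$, showing that $\mathfrak m$ is generated by a regular sequence. We may assume $\mathfrak m\ne0$.

The last map of the minimal free resolution of $k$ embeds a nonzero free module in some $\mathfrak mF^r$. Hence no nonzero element of $F$ annihilates $\mathfrak m$, so $\mathfrak m$ is not an associated prime. By prime avoidance there is a non-zero-divisor $x\in\mathfrak m\setminus\mathfrak m^2$.

Since $x$ is a non-zero-divisor on both $F$ and $\mathfrak m$, a finite free resolution of $\mathfrak m$ reduces to one of $\mathfrak m/x\mathfrak m$ over $F/(x)$. The map $k\to\mathfrak m/x\mathfrak m$, $1\mapsto x$, is split by any linear form on $\mathfrak m/\mathfrak m^2$ that sends $x$ to $1$. So $k$ has finite projective dimension over $F/(x)$, and induction applies. ∎

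**The use of flatness.** Assume the hypotheses of the theorem. If $S=0$, then $B$ is acyclic and all four conditions hold, so assume $S\neq0$.

For an $R$-module $M$, the complex $\widetilde B\otimes_A(M\oplus R)$ has amplitude at most $0$ and nonzero $H^0$. So $\widetilde B\otimes_AM$ has cohomology only in degree $0$, where it is $S\otimes_RM$. The long exact cohomology sequence now shows that $S$ is flat over $R$. Hence $T$ is flat over $S$.

In particular, for every $S$-module $M$ the natural $E$-linear map
$$
E\otimes_BM=\widetilde B\otimes_AM\longrightarrow S\otimes_RM=T\otimes_SM \tag{$*$}
$$
is a quasi-isomorphism. It remains one after localizing over $E^0$ and after forming Koszul complexes, because localization is exact and Koszul complexes are iterated cones. For the same reasons, localizations and Koszul complexes of $E$ are K-flat over $B$, as $E$ itself is.

Finally, $T$ and all the rings $S\otimes_RL$ are noetherian, being essentially of finite type over $S$ and over the field $L$ respectively. The ring $F_{\mathfrak q}=T_{\mathfrak p}/\mathfrak qT_{\mathfrak p}$ is noetherian and local. Its maximal ideal is $IF_{\mathfrak q}$, because $F_{\mathfrak q}/IF_{\mathfrak q}=S_{\mathfrak q}\otimes_Sk(\mathfrak q)=k(\mathfrak q)$.

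## 3. Proof of the theorem

### Step 1. (1) implies (2)

Let $R\to L$ be a map to a field, put $S_L=S\otimes_RL$, and let $M$ be an $S_L$-module. The $T$-module
$$
N=S\otimes_RM=S_L\otimes_LM
$$
has a commuting action of $S_L$ through the left factor, and it is free for this action. Consider the exact functor
$$
\Phi=-\otimes_E^{\mathrm L}N:\ \mathsf D(E)\longrightarrow\mathsf D(S_L).
$$
Then $\Phi(E)=N$ is free. By $(*)$ and $\Delta\iota=\mathrm{id}$, the underlying complex of $\Phi(B)$ is
$$
B\otimes_E^{\mathrm L}(E\otimes_B^{\mathrm L}M)\simeq M .
$$
So $\Phi(B)$ has cohomology only in degree $0$. That cohomology is $N/IN$ by (a), and $s\otimes m\mapsto sm$ identifies it $S_L$-linearly with $M$. Thus $\Phi(B)\cong M$ in $\mathsf D(S_L)$.

If $B$ is perfect over $E$, it follows that $M$ lies in the thick subcategory generated by a free module. Hence $M$ has finite projective dimension. Take $M=S_L/\mathfrak r$ for a prime $\mathfrak r$, and localize at $\mathfrak r$. The Lemma shows that $(S_L)_{\mathfrak r}$ is regular. Since $S$ is flat over $R$, this proves (2).

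### Step 2. Each of (2) and (3) implies (4)

Fix $\mathfrak q$, and write $k=k(\mathfrak q)$ and $F=F_{\mathfrak q}$.

The ring $F$ is a localization of $T\otimes_Sk=S\otimes_Rk$. So (2) implies that $F$ is regular.

Under (3), the map $B_{\mathfrak q}\to K(E_{\mathfrak p};\mathbf a)$ is a quasi-isomorphism of K-flat DG $B$-modules. Applying $-\otimes_Bk$ and using $(*)$ gives a quasi-isomorphism $k\to K(F;\mathbf a)$. So $F/(\mathbf a)$ is the residue field of $F$, and $K(F;\mathbf a)$ is a finite free resolution of it. By the Lemma, $F$ is regular.

### Step 3. (4) implies (3)

Keep the notation of Step 2. By (c), the maximal ideal $IF$ is generated by a regular sequence. After multiplying its terms by units, we may assume that they come from $I$. Lift them to $a_1,\dots,a_n\in E^0$. Replacing $a_i$ by $a_i-\iota\Delta(a_i)$, which has the same class in $T$, we may assume $\Delta(a_i)=0$. Then $\Delta$ extends to a map of DG $E$-algebras
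$$
\varepsilon:K(E;\mathbf a)\longrightarrow B,\qquad e_i\longmapsto0 .
$$

Let $C$ be the cone of $\varepsilon$. It is K-flat over $B$ and lies in degrees $\le0$. Let $\overline C$ be the cone of the corresponding map $K(T;\mathbf a)\to S$. It is a bounded complex of finitely generated $T$-modules, each flat over $S$. By $(*)$ and the choice of $\mathbf a$,
$$
C\otimes_BS\simeq\overline C,\qquad\qquad
\overline C_{\mathfrak p}\otimes_Sk=\operatorname{cone}\bigl(K(F;\mathbf a)\to k\bigr)\simeq0 .
$$

We now apply (a) twice. If $\overline C_{\mathfrak p}$ had a top nonzero cohomology module $H$, then $H/\mathfrak qH=H\otimes_Sk=0$. This contradicts Nakayama's lemma over $T_{\mathfrak p}$. So the finitely generated $T$-module $H^*(\overline C)$ vanishes at $\mathfrak p$, and is therefore killed by some $f\in E^0$ whose class is not in $\mathfrak p$.

Hence $C_f\otimes_BS\simeq\overline C_f\simeq0$. If $C_f$ had a top nonzero cohomology module $H$, then $H=H\otimes_SS=0$, which is absurd. Therefore
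$$
\varepsilon_f:K(E_f;\mathbf a)\longrightarrow B_f\quad\text{is a quasi-isomorphism of DG $E_f$-algebras.}\tag{$**$}
$$

Localizing further, $\varepsilon_{\mathfrak p}:K(E_{\mathfrak p};\mathbf a)\to B_{\mathfrak q}$ is a quasi-isomorphism. The composite in (3) is a right inverse of $\varepsilon_{\mathfrak p}$, so it is a quasi-isomorphism too.

### Step 4. (4) implies (1)

Let $J$ be the set of $f\in E^0$ for which the functor
$$
X\longmapsto\operatorname{Ext}^*_E(B,X_f)=\operatorname{Ext}^*_{E_f}(B_f,X_f)
$$
on $\mathsf D(E)$ commutes with direct sums. It contains every $f$ for which $B_f$ is perfect over $E_f$.

The set $J$ is an ideal. It is closed under multiples because $X_{fg}=(X_g)_f$. It is closed under sums by the five lemma and the exact sequence
$$
0\to Y\to Y_f\oplus Y_g\to Y_{fg}\to0,\qquad Y=X_{f+g}.
$$

The image of $J$ in $T$ lies in no prime ideal. For primes containing $I$ this follows from $(**)$, since a Koszul complex is perfect. For a prime not containing $I$, choose $f\in E^0$ with class in $I$ but outside that prime. Then $B_f$ is acyclic, so $f\in J$.

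Thus some $f\in J$ has class $1$ in $T$. For this $f$, the map $X\to X_f$ is a quasi-isomorphism for every $X$. So $B$ is compact in $\mathsf D(E)$, and it is perfect by (b).

We have shown (1)⇒(2)⇒(4)⇒(1) and (3)⇔(4). This proves the theorem. ∎

## 4. Two complements

Neither complement is needed for the theorem.

**The form of condition (3).** Step 3 produces elements $a_i$ in the diagonal ideal and an $E$-linear quasi-isomorphism. Step 2 allows arbitrary $a_i$, and needs only some isomorphism $B_{\mathfrak q}\cong K(E_{\mathfrak p};\mathbf a)$ in $\mathsf D(B)$. So these stronger and weaker forms of (3) are also equivalent to smoothness.

Some compatibility is necessary, which justifies specifying the map in [Sh]. Let $k$ be a field of characteristic $2$. Let $A$ be the exterior $k$-algebra on countably infinitely many generators of degree $-1$, with zero differential, and let $B=A[x]/(x^2)$. Taking $\widetilde B=B$, we have $E=B[t]/(t^2)$ with $t=x\otimes1-1\otimes x$. The inclusion $B\oplus B\,te\subset K(E;t)$ is a quasi-isomorphism. Its source is $B$ with one more exterior generator, so it is abstractly isomorphic to $B$ as a DG-ring. Yet $k\to k[x]/(x^2)$ is not smooth.

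**Regularity of the sequence.** Corollary 3.7 of [Sh] adds that $\mathbf a$ is $E_{\mathfrak p}$-regular when $H^*(A)$ and $H^*(B)$ are finitely generated modules over $R$ and $S$. Put $K_j=K(E_{\mathfrak p};a_1,\dots,a_j)$, and let $\inf$ denote the lowest degree of nonzero cohomology. Regularity means that each $a_j$ acts injectively on $H^{\inf K_{j-1}}(K_{j-1})$. The amplitude count of [Sh] recovers this as follows.

By $(*)$ and induction over the truncations of $B$, we have $H^i(E)\cong T\otimes_SH^i(B)$. So each $H^*(K_j)$ is finitely generated over $T_{\mathfrak p}$, and
$$
\inf K_0\ge\inf B_{\mathfrak q}=\inf K_n .
$$
The $a_j$ are nonunits, since $H^0(K_n)\neq0$. The long exact sequence of a cone and Nakayama's lemma give $\inf K_j\le\inf K_{j-1}$, with equality exactly when $a_j$ acts injectively on the lowest cohomology of $K_{j-1}$. All these inequalities must therefore be equalities.
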